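\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\up}{\underline{p}}

\title{Difference-in-Differences without an Exposure Mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent When a local policy spills over, nearby control units are contaminated and distant ones follow different trends. I solve this trade-off for the average switching effect, the effect of a treated unit's own treatment with all other treatments held fixed. Units are treated independently, with unknown probabilities that vary over space. Spillovers can be nonlinear, can travel along an unknown network, and need not decay with distance. For $n$ units in the plane, the minimax error is of order $n^{-1/2}+\inf_h\{h^{s}+\psi(h)/(nh^2)\}$. Here $s$ is the combined smoothness of the treatment probability and the untreated trend, and $\psi(h)$ bounds the total spillover that one unit sends beyond distance $h$. Without decay, the rate in any dimension $q$ is $n^{-1/2}+n^{-s/(s+q)}$, so root-$n$ estimation is possible exactly when $s\ge q$. The lower bound rests on an exact observational equivalence between spillovers and spatial confounding, which also limits data-driven choices of the control group. The results extend to staggered adoption.

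\medskip
\noindent JEL Classification Number: C14, C21, C23, R15

\noindent Keywords: difference-in-differences, spillover effects, unknown interference, spatial confounding, minimax rates
\end{abstract}

\section{Introduction}

Place-based policies seldom confine their effects to the places that receive them. A tax credit in one tract draws jobs from the next, and a new clinic draws patients from neighboring counties. Anyone who evaluates such a policy has to decide where to look for control units. Close controls resemble the treated units but are affected by them. Distant controls are less affected but may be on a different trend.

\citet{Butts} formalizes this problem and separates two estimands. The `total effect' compares the enacted policy with a world in which nobody is treated. The `switching effect' changes one unit's treatment and leaves the others as they are, which is the comparison a local government faces. He identifies the total effect when spillovers end at a known distance and distant units share the treated units' trend. His result for the switching effect requires the exposure mapping, the function that says how each unit depends on the treatment of all the others. That function is rarely known. The paper also leaves open how spillover bias should be weighed against trend bias, and how the comparison distance should be chosen.

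I answer these questions for the switching effect, averaged over the treated units at their realized exposures. I assume no exposure mapping, no unexposed units and no common trend. In their place I assume that units are treated independently given where they are, and that the spillovers sent by any one unit have a bounded sum. The treatment probability and the untreated trend are unknown functions of location with smoothness $\alpha$ and $\beta$, and they can be related in any way.

The main result is that, with $n$ units in the unit square, the smallest worst-case error of any estimator is of order
\begin{equation}\label{eq:intro}
n^{-1/2}+\inf_{h\ge n^{-1/2}}\Big\{\underbrace{h^{\alpha+\beta}}_{\text{trend bias}}+\underbrace{\frac{\psi(h)}{nh^2}}_{\text{spillover bias}}\Big\},
\end{equation}
where $\psi(h)$ bounds the spillover that one unit sends beyond distance $h$. The result holds for every bounded non-increasing $\psi$, and the minimizing $h$ is the distance at which controls should be taken. It has three main consequences.

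First, controls need not be clean. A treated unit has only so much spillover to send, and a comparison with many controls dilutes it. If the treatment probability and the trend are Lipschitz, difference-in-differences within cells of $\sqrt n$ units is root-$n$ consistent, whatever the form and range of the spillovers. The total effect cannot be estimated consistently under the same assumptions.

Second, unknown spillovers have a price that no method avoids. If they need not decay, the rate in dimension $q$ is $n^{-1/2}+n^{-(\alpha+\beta)/(\alpha+\beta+q)}$. When $\alpha=\beta$, root-$n$ estimation is possible if and only if the two nuisance functions can be learned at rate $n^{-1/4}$. Without interference this familiar condition is sufficient but not necessary. With unknown interference it is necessary as well.

Third, the data cannot always reveal which bias is present. I construct an economy with confounding and no spillovers, and another with spillovers and a common trend, that generate the same distribution of data and have different switching effects.

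\subsection{Relation to the Literature}

Work on difference-in-differences with spillovers has concentrated on identification \citep{Clarke,Butts,Xu,Tagawa}. \citet{Xu} allows the researcher's exposure mapping to be wrong, under a parallel trends condition stated in terms of that mapping. \citet{Mealli} show that under unrestricted interference the usual estimand reveals only the difference between two effects. I add matching upper and lower bounds on what can be learned from one realized map.

The estimand is the average on the treated of the assignment-conditional effects of \citet{Savje}, who show that such averages can be estimated under unknown interference when the design is known; see also \citet{LiWager}. \citet{Owusu} study the role of independent assignment in observational identification. The idea that independence can replace an exposure mapping comes from this work. Minimax results under interference have mainly concerned experiments \citep{Leung,Faridani,Kandiros}. Here the assignment probabilities are unknown, and this is the source of the second term in \eqref{eq:intro}.

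It has long been recognized that influence between units can resemble shared circumstances \citep{Manski,Shalizi}, and \citet{Papadogeorgou} and \citet{Ogunsola} make the point for spatial data. The limits of estimation under spatial confounding are studied by \citet{Huang}. To my knowledge, the minimax rate with both unknown spillovers and unknown confounding has not been determined before.

Without interference, the root-$n$ threshold for related functionals is $\alpha+\beta\ge q/2$ \citep{Robins}, well short of the $n^{-1/4}$ condition of \citet{Chernozhukov}. Estimators that come near this threshold fit the nuisance functions on separate samples \citep{NeweyRobins}, and spillovers connect those samples. \citet{Balakrishnan} and \citet{Jin} show that first-order methods cannot be improved when the structure of the nuisance functions is unknown. My lower bound holds even though their smoothness is known.

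Section \ref{sec:framework} gives the model and the main theorem, and Section \ref{sec:estimation} gives estimators that attain the bound. Section \ref{sec:place} draws out the implications for place-based policy, and Section \ref{sec:event} treats staggered adoption. All proofs are in the appendix.

\section{Potential Outcomes Framework}\label{sec:framework}

Units $i=1,\dots,n$ have known locations $x_i\in[0,1]^q$ and are observed before and after treatment. The leading case is $q=2$, but the coordinates can also be covariates. The vector of treatments is $\vec D\in\{0,1\}^n$. Nobody anticipates treatment, and outcome levels are unrestricted. Write $\Delta Y_i(\vec d)$ for the change in unit $i$'s outcome under assignment $\vec d$, and $\mu_i(\vec d)$ for its mean. The observed change is $\Delta Y_i=\Delta Y_i(\vec D)$. Let $\mu_i^0(\vec d)$ be $\mu_i(\vec d)$ with $d_i$ set to zero.

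Smoothness is measured by H\"older classes with a fixed constant $L\ge1$. For $a>0$, a function is in $\Hol^a$ if it and its partial derivatives up to order $k=\lceil a\rceil-1$ are bounded by $L$, and those of order $k$ are H\"older with exponent $a-k$ and constant $L$. The class $\Hol^0$ contains all functions bounded by $L$. Fix $\alpha,\beta\ge0$ and put $s=\alpha+\beta$.

\begin{assumption}[Regular Locations]\label{a:loc}
For constants $0<c_0\le1/2$ and $C_0\ge1$, any two units are at least $c_0n^{-1/q}$ apart, and every point of $[0,1]^q$ is within $C_0n^{-1/q}$ of a unit.
\end{assumption}

\begin{assumption}[Bounded Moments]\label{a:mom}
For every $\vec d$ and $i$, $|\mu_i(\vec d)|\le1$. The covariance matrix of $(\Delta Y_i(\vec d))_{i\le n}$ has largest eigenvalue at most one.
\end{assumption}

\begin{assumption}[Independent Adoption]\label{a:ind}
The $D_i$ are independent of each other and of the potential outcomes, with $\Prob(D_i=1)=p(x_i)$. The function $p$ is in $\Hol^\alpha$ and takes values in $[\up,1-\up]$, where $0<\up\le1/4$.
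\end{assumption}

\begin{assumption}[Locally Parallel Trends]\label{a:trend}
For some $\lambda\in\Hol^\beta$, $\E[\mu_i^0(\vec D)]=\lambda(x_i)$ for all $i$.
\end{assumption}

The functions $p$ and $\mu_i$ are fixed and unknown, so all statements are conditional on unobserved regional fundamentals. Declining regions can be more likely to be treated, and treatment can cluster through $p$. The trend $\lambda$ includes the spillovers that a unit expects to receive. If $\beta=0$, Assumption \ref{a:trend} is empty.

\subsection{Treatment and Spillover Effects}

With $n_1=\sum_iD_i$, the average switching effect on the treated is
\[
\tau=\frac1{n_1}\sum_{i:D_i=1}\big\{\mu_i(\vec D)-\mu_i^0(\vec D)\big\},
\]
and $\tau=0$ if $n_1=0$. The unit-level effects can vary freely across units and across exposures.

Let $\vec D^{j\to d}$ be $\vec D$ with its $j$th entry set to $d$. I measure the spillover from $j$ to $i$ by
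\[
\kappa_{ij}=\Big(\E\big|\mu_i^0(\vec D^{j\to1})-\mu_i^0(\vec D^{j\to0})\big|^4\Big)^{1/4}.
\]

\begin{assumption}[Bounded Total Spillover]\label{a:spill}
For a constant $\Gamma>0$ and a non-increasing function $\psi:[0,\infty)\to[0,\Gamma]$, which may depend on $n$,
\[
\sum_{i\ne j:\ |x_i-x_j|\ge h}\kappa_{ij}\le\psi(h)\qquad\text{for all $j$ and all $h\ge0$.}
\]
\end{assumption}

When $\psi\equiv\Gamma$, distance plays no role in this assumption. It then covers linear network models $\mu(\vec d)=\theta(I-\rho W)^{-1}\vec d$ with $|\rho|<1$ and an unknown $W$ whose absolute row and column sums are at most one. It covers equilibrium effects that are Lipschitz in the national treatment share, since then $\kappa_{ij}=O(1/n)$. It also covers any bounded function of the distance to the nearest other treated unit, because $j$ matters to $i$ only if all closer units are untreated.

\subsection{What Can Any Estimator Learn?}

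Let $\Mod(\psi)$ be the set of models that satisfy Assumptions \ref{a:mom}--\ref{a:spill} at given locations that satisfy Assumption \ref{a:loc}. For a set of models $\Mod$, define
\[
\mathcal R(\Mod)=\inf_{\hat\tau}\sup_{\Mod}\E|\hat\tau-\tau|,
\]
where $\hat\tau$ ranges over all functions of the data. Throughout, $c$ and $C$ are positive constants that depend only on $q,\alpha,\beta,L,\up,\Gamma,c_0,C_0$, and $n$ exceeds such a constant. The symbol $\asymp$ denotes equality up to these constants.

\begin{theorem}[Minimax Rate for the Switching Effect]\label{thm:main}
Let
\[
R_n(\psi)=n^{-1/2}+\inf_{h\ge n^{-1/q}}\Big\{h^{s}+\frac{\psi(h)}{nh^q}\Big\}.
\]
\begin{enumerate}
\item[(i)] For every $q$ and $\psi$, $\mathcal R(\Mod(\psi))\ge cR_n(\psi)$.
\item[(ii)] If $q\le2$, then $\mathcal R(\Mod(\psi))\asymp R_n(\psi)$ for every $\psi$.
\item[(iii)] For every $q$, if $\psi\equiv\Gamma$, then $\mathcal R(\Mod(\psi))\asymp n^{-1/2}+n^{-s/(s+q)}$.
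\end{enumerate}
\end{theorem}

When $\alpha=\beta$, the second term in (iii) is $n^{-2\alpha/(2\alpha+q)}$. This is the minimax \emph{squared} error for estimating a function in $\Hol^\alpha$ \citep{Stone}, which gives the $n^{-1/4}$ condition stated in the introduction. The lower bound follows from the next result.

\begin{proposition}[Spillovers and Confounding Are Observationally Equivalent]\label{prop:equiv}
Let $b\in[c_0n^{-1/q},1]$, and suppose that either $b=c_0n^{-1/q}$ or $nb^{q+s}\le\psi(2b)$. There are priors $\mathsf C$ and $\mathsf S$ on $\Mod(\psi)$ that give exactly the same distribution of the data, such that:
\begin{enumerate}
\item[(i)] under $\mathsf C$, no $\mu_i$ depends on $\vec d$, so $\tau=0$;
\item[(ii)] under $\mathsf S$, $\tau\ge0$ and $\E\tau\ge cb^s$.
\end{enumerate}
If $\alpha\le\beta$, every model under $\mathsf S$ has $\lambda\equiv0$ and means that are linear in $\vec d$.
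\end{proposition}

To see why, divide the map into blocks of width $b$, each with about $nb^q$ units. Let a hidden shock move a block's treatment probability by $b^\alpha$ and its trend by $b^\beta$. Seeing one more treated unit then raises the expected outcome of every unit in the block by about $b^{s}$. The same pattern arises if the extra treatment \emph{causes} each of those outcomes to rise by $b^s$. That explanation needs a total spillover of $nb^{q+s}$, and it assigns an effect of $b^s$ to the treated unit itself. The proof matches the entire distribution, not only the conditional mean.

\section{Estimation of Effects}\label{sec:estimation}

Both estimators below have the form $n_1^{-1}\sum_jw_j\Delta Y_j$, truncated to $[-2,2]$ and set to zero if $n_1=0$. The weights depend only on treatments and locations. Write $Z_j=1-D_j$ for the control indicator.

\subsection{Spillovers of Unknown Range}

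Divide $[0,1]^q$ into cubic cells of side $h$, where $1/h$ is an integer. In each cell, regress the controls' $\Delta Y$ on a polynomial in location, and subtract the fitted values from the treated units' $\Delta Y$. This is the imputation estimator of \citet{Gardner} and \citet{BJS} with a separate trend for each cell. If $\alpha,\beta\le1$, the polynomial can be a constant, and the estimator is an average of within-cell differences-in-differences.

Formally, fix a degree of at least $\max\{\alpha,\beta\}-1$. Let $f_j$ be the vector of monomials up to that degree at $x_j$, after rescaling the cell to the unit cube. For a cell with $M$ units, put
\[
\hat A=\frac1M\sum_jZ_jf_jf_j',\qquad \hat a=\frac1M\sum_jD_jf_j,\qquad
w_j=D_j-Z_jf_j'(\hat A\vee\epsilon)^{-1}\hat a .
\]
Here $\hat A\vee\epsilon$ raises any eigenvalue below a small constant $\epsilon>0$ to $\epsilon$. It guards against cells with too few controls.

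\begin{proposition}[Cell Estimator]\label{prop:cell}
Under Assumptions \ref{a:loc}--\ref{a:spill}, if $\epsilon$ is a small enough constant and $h\ge Cn^{-1/q}$, then
\[
\E|\hat\tau-\tau|\le C\Big\{n^{-1/2}+h^s+\frac1{nh^q}\Big\}.
\]
If $\lambda$ is constant, the term $h^s$ can be dropped.
\end{proposition}

The trend bias is a product of two approximation errors because the regression implicitly reweights the controls, as in \citet{Kline}. The spillover bias is small because one unit's treatment changes the weight on another by only $O(1/M)$. If $s\ge q$, using $\sqrt n$ cells gives the root-$n$ rate, and this choice does not depend on the spillovers.

\subsection{Spillovers that Decay with Distance}

To benefit from decay, the weight on a control must not depend on the treatment of its close neighbors. Dropping controls near each treated unit is not enough, since the remaining controls also affect one another. The following estimator keeps \emph{all} the units in any one comparison apart.

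Let $q\le2$ and $h\ge C_0n^{-1/q}$. For unit $i$, draw a step $v$ whose coordinates have independent magnitudes, uniform on $[3h,4h]$. Each coordinate is positive if the corresponding coordinate of $x_i$ is at most $1/2$, and negative otherwise. Put $j_0=i$. For $1\le\ell\le K=\lfloor1/(8h)\rfloor$, let $j_\ell$ be the unit nearest to $x_i+\ell v$, with ties broken by index. Positions $\ell>K$ hold fictitious controls with outcome zero. Now do the following.
\begin{enumerate}
\item Let $N_1$ be the number of treated units before the first control along positions $1,3,5,\dots$. Let $N_2$ be the same count along positions $2,6,10,\dots$. Put $W=D_i-Z_i(2N_1-N_2)$.
\item Let $\ell_1<\ell_2$ be the first two positions among $4,8,12,\dots$ that hold controls. Extrapolate their outcomes back to $x_i$:
\[
\hat\lambda=\frac{\ell_2\,\Delta Y_{j_{\ell_1}}-\ell_1\,\Delta Y_{j_{\ell_2}}}{\ell_2-\ell_1}.
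\]
\item Average $W(\Delta Y_i-\hat\lambda)$ over $v$, sum over all units $i$, and divide by $n_1$.
\end{enumerate}

\begin{proposition}[Ray Estimator]\label{prop:ray}
Let $q\le2$ and $\alpha,\beta\le2$. Under Assumptions \ref{a:loc}--\ref{a:spill},
\[
\E|\hat\tau-\tau|\le C\Big\{n^{-1/2}+h^s+\frac{\psi(h)}{nh^q}\Big\}.
\]
\end{proposition}

The counts in the first step use inverse sampling \citep{Haldane}, which estimates the odds of treatment without the bias of a ratio. The combination $2N_1-N_2$ is a Richardson extrapolation to distance zero. Using different positions for the odds and the trend is a spatial form of the double cross-fitting of \citet{NeweyRobins}. The limit $\alpha,\beta\le2$ costs nothing, since $s\ge2$ already gives the root-$n$ rate.

\section{Application in Place-Based Policy Analysis}\label{sec:place}

\citet{Butts} contrasts two common strategies for programs such as Empowerment Zones and Opportunity Zones. One compares each zone with its immediate neighbors, and the other compares it with eligible places anywhere in the country. These correspond to $h\approx n^{-1/2}$ and $h\approx1$, and either can be inconsistent for $\tau$. If treating a tract raises its neighbor's outcome by $\theta$, the first is biased by an amount of order $\theta$. If $p$ and $\lambda$ covary across regions, the second has a bias that does not vanish.

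Table \ref{tab:rates} evaluates Theorem \ref{thm:main} in the plane. Its second row bears on the advice to drop every control within the spillover radius $\bar d$. When $\bar d$ is much larger than $n^{-1/(s+2)}$, the best controls lie well inside that radius, and knowing $\bar d$ does not improve the rate.

\begin{table}[t]
\centering
\caption{Optimal Comparison Distance in the Plane}\label{tab:rates}
\small
\begin{tabular}{@{}llll@{}}
\toprule
Spillovers & $\psi(h)$ & Distance $h_*$ & Root-$n$ if and only if\\
\midrule
None & $0$ & $n^{-1/2}$ & $s\ge1$\\
Radius $\bar d\ge n^{-1/2}$ & $\Gamma\one\{h\le\bar d\}$ & $\min\{\bar d,\,n^{-1/(s+2)}\}$ & $s\ge2$ or $\bar d=O(n^{-1/(2s)})$\\
Power decay & $\Gamma\min\{1,(h\sqrt n)^{-\gamma}\}$ & $n^{-(2+\gamma)/(2s+4+2\gamma)}$ & $s\ge(2+\gamma)/(1+\gamma)$\\
No decay & $\Gamma$ & $n^{-1/(s+2)}$ & $s\ge2$\\
\bottomrule
\end{tabular}

\smallskip
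{\footnotesize\textit{Notes.} In every row $s>0$, $h_*$ is given up to a constant, and the minimax error is of order $n^{-1/2}+h_*^s$.}
\end{table}

\subsection{Limits of Identification Strategies}

A researcher might believe that one of the two strategies is sound and hope that the data will show which. This belief can be worth nothing in the worst case. Let $\Mod_{\rm flat}(\psi)$ contain the models in $\Mod(\psi)$ with constant $\lambda$.

\begin{proposition}[The Data Cannot Choose the Control Group]\label{prop:adapt}
Let $q\le2$ and $\alpha\le\beta$. Then $\mathcal R(\Mod(0))\asymp n^{-1/2}+n^{-s/q}$ and $\mathcal R(\Mod_{\rm flat}(\psi))\asymp n^{-1/2}$, but
\[
\mathcal R\big(\Mod(0)\cup\Mod_{\rm flat}(\psi)\big)\asymp R_n(\psi).
\]
\end{proposition}

For example, take $q=2$, $\alpha=\beta=1/2$ and $\psi\equiv\Gamma$. Each of the two models allows error $n^{-1/2}$. Yet no pre-test, cross-validation rule or other procedure has error of smaller order than $n^{-1/3}$ in both.

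One might also hope for help from the usual parallel trends assumption, which concerns the world in which nobody is treated.

\begin{proposition}[What Parallel Trends Does Not Deliver]\label{prop:pt}
Let $\psi\equiv\Gamma$, and restrict $\Mod(\psi)$ to models in which $\mu_i(\vec0)$ is the same for all units.
\begin{enumerate}
\item[(i)] If $\beta=0$, the minimax error for $\tau$ is still of order $n^{-1/2}+n^{-\alpha/(\alpha+q)}$.
\item[(ii)] For all $\alpha$ and $\beta$, the minimax error for the total effect $n_1^{-1}\sum_iD_i\{\mu_i(\vec D)-\mu_i(\vec0)\}$ is at least $c$.
\end{enumerate}
\end{proposition}

With $\alpha=0$, part (i) shows that parallel trends alone does not make the switching effect estimable, in line with the difficulty described by \citet{Butts}. Part (ii) is a version of the point made by \citet{Mealli}. Once adoption is independent and $\alpha>0$, the switching effect can be estimated and the total effect still cannot.

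\section{Estimating Event Study Effects with Spillovers}\label{sec:event}

Suppose each unit has an adoption date $G_i$ in a finite set that includes $\infty$ (never treated), and that period $0$ precedes all adoption and anticipation. Fix a cohort $g$ and a period $t$, and put $\Delta Y_i=Y_{it}-Y_{i0}$. Its mean $\mu_i(\vec G)$ can depend on every unit's adoption date, so both own effects and spillovers can be dynamic. Let $D_i=\one\{G_i=g\}$ and $Z_i=\one\{G_i=\infty\}$. Define $\mu_i^0$ by setting $G_i=\infty$. Then $\tau$ is the average switching effect of cohort $g$ in period $t$.

Only two assumptions change. In Assumption \ref{a:ind}, the dates are independent of each other and of the potential outcomes, and both $p(x_i)=\E D_i$ and $r(x_i)=\E Z_i$ are given by functions in $\Hol^\alpha$ with $p,r\ge\up$ and $p+r\le1$. In Assumption \ref{a:spill}, $\kappa_{ij}$ is the $L^4$ norm of the largest change in $\mu_i^0$ that can be produced by changing $G_j$. In the estimators, `treated' means cohort $g$ and `control' means never treated.

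\begin{proposition}[Staggered Adoption]\label{prop:stag}
Theorem \ref{thm:main} and Propositions \ref{prop:cell} and \ref{prop:ray} hold in this setting.
\end{proposition}

Never-treated units are needed, but none of them has to remain unexposed.

\section{Discussion}

The choice between close and distant controls has a sharp answer for the average switching effect. In the plane, the best attainable error is determined by the smoothness of selection and trends and by the amount of spillover sent beyond each distance. An exposure mapping is not needed to attain it.

The results have limits. Independent adoption with overlap suits programs scattered over many eligible places. It does not describe a single contiguous region such as the Tennessee Valley Authority, or policies that neighbors copy from each other. The theorem concerns an average over realized exposures, not the effect at each level of exposure. When $\alpha<\beta$, the lower bound uses errors that are spatially correlated and whose distribution depends on the assignment, as Assumption \ref{a:mom} permits. For $q>2$ with decaying spillovers, I do not show that the lower bound is attained. Finally, I obtain rates and not sharp constants or limit distributions.

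\appendix
\numberwithin{equation}{section}
\section{Proofs}

I prove the upper bounds in the setting of Section \ref{sec:event}. The two-period model is the case $Z_i=1-D_i$ and $r=1-p$. For a function $F$ of $\vec G$, let $\osc_kF$ be the difference between its largest and smallest values as $G_k$ varies and the other entries stay fixed. Write $\|\cdot\|_a$ for the $L^a$ norm, so that $\kappa_{jk}=\|\osc_k\mu_j^0\|_4$.

Assumption \ref{a:loc} and a comparison of volumes give two facts. A ball of radius $\varrho\ge c_0n^{-1/q}$ contains at most $Cn\varrho^q$ units. A ball of radius $\varrho\le1$ centered at a unit contains at least $cn\varrho^q$ units.

\subsection{A Bound for Weighting Estimators}

\begin{lemma}\label{lem:weights}
Let $w_j=w_j(\vec G)$ equal one when $D_j=1$ and zero when $D_j=Z_j=0$. Put $o_{jk}=\|\osc_kw_j\|_2$. If $\|w_j\|_4\le C$ for all $j$ and $\sum_jo_{jk}\le C$ for all $k$, then
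\[
\E|\hat\tau-\tau|\le C\Big\{n^{-1/2}+\frac1n\Big|\sum_j\E[w_j]\lambda(x_j)\Big|+\frac1n\sum_{j\ne k}o_{jk}\kappa_{jk}\Big\}.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon_j=\Delta Y_j-\mu_j(\vec G)$ and $F=\sum_jw_j\mu_j^0$. The conditions on $w_j$ give
\[
\sum_jw_j\Delta Y_j-n_1\tau=F+\sum_jw_j\varepsilon_j .
\]
Conditioning on $\vec G$ and using Assumption \ref{a:mom}, the last sum has second moment at most $\sum_j\E w_j^2\le Cn$.

For the variance of $F$, note that $|\mu_j^0|\le1$ implies
\[
\osc_k(w_j\mu_j^0)\le3\osc_kw_j+|w_j|\osc_k\mu_j^0 .
\]
Also $\kappa_{kk}=0$, because $\mu_k^0$ does not depend on $G_k$. Hence
\[
\|\osc_kF\|_2\le3\sum_jo_{jk}+\sum_j\|w_j\|_4\kappa_{jk}\le C.
\]
For independent coordinates, the inequality of \citet{EfronStein} states that $\Var F\le\sum_k\E\Var(F\mid\vec G_{-k})$. So $\Var F\le Cn$.

For the mean, $\E[w_j\mu_j^0]=\E[w_j]\lambda(x_j)+\Cov(w_j,\mu_j^0)$. Expand $w_j$ and $\mu_j^0$ in martingale differences by revealing $G_1,\dots,G_n$ in turn. The $k$th differences have $L^2$ norms at most $o_{jk}$ and $\kappa_{jk}$. Differences with distinct indices are orthogonal, so $|\Cov(w_j,\mu_j^0)|\le\sum_{k\ne j}o_{jk}\kappa_{jk}$.

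Finally, $n_1\ge\up n/2$ except with probability $e^{-cn}$. Since $|\tau|\le2$, truncation does not increase the error and bounds it by $4$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cell}}

Fix a cell, which has $M\asymp nh^q$ units. Put $A=\E\hat A$ and $a=\E\hat a$. A polynomial of fixed degree with a unit coefficient vector exceeds $c$ in absolute value on a subcube of relative side $c$, because norms on such polynomials are equivalent. When $h\ge Cn^{-1/q}$, that subcube contains at least $cM$ units. Since $r\ge\up$, we have $A\succeq2\epsilon I$ for a small enough constant $\epsilon$.

Let $\Phi(\hat A,\hat a)=(\hat A\vee\epsilon)^{-1}\hat a$. The map $\hat A\mapsto\hat A\vee\epsilon$ is the Frobenius projection onto a convex set, so $\Phi$ is bounded and Lipschitz on the bounded range of its arguments. Changing one $G_k$ moves $(\hat A,\hat a)$ by at most $C/M$. Therefore $|w_j|\le C$, $o_{jk}\le C/M$ for distinct units in the same cell, and $o_{jk}=0$ for units in different cells. Lemma \ref{lem:weights} applies, and its last term is at most $C/(nh^q)$.

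The map $\Phi$ has bounded second derivatives in a fixed neighborhood of $(A,a)$. Being bounded, it differs everywhere from its linearization at $(A,a)$ by at most $C|(\hat A-A,\hat a-a)|^2$. Given $Z_j=1$, the deviation $(\hat A-A,\hat a-a)$ has mean $O(1/M)$ and second moment $O(1/M)$. Thus
\[
\E w_j=p(x_j)-r(x_j)f_j'A^{-1}a+O(1/M)=r(x_j)\,(\omega-\Pi\omega)(x_j)+O(1/M).
\]
Here $\omega=p/r$, and $\Pi$ is least-squares projection onto the polynomials in the cell with weights $r(x_j)$. By orthogonality,
\[
\sum_{j\in\text{cell}}\E[w_j]\lambda(x_j)=\sum_{j\in\text{cell}}r(x_j)\,(\omega-\Pi\omega)(x_j)\,(\lambda-\Pi\lambda)(x_j)+O(1).
\]
The function $\omega$ has H\"older smoothness $\alpha$ because $r\ge\up$. Taylor polynomials approximate $\omega$ and $\lambda$ on the cell within $Ch^\alpha$ and $Ch^\beta$. By Cauchy--Schwarz the sum on the right is at most $CMh^s$ in absolute value, and it is zero if $\lambda$ is constant. Adding over the $h^{-q}$ cells proves the result. \qed

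\subsection{Proof of Proposition \ref{prop:ray}}

We may assume $h\le1/8$, since otherwise the bound is trivial. Put $\delta_n=C_0n^{-1/q}\le h$.

\medskip\noindent\emph{Geometry.} The points $x_i+\ell v$ with $\ell\le K$ lie in $[0,1]^q$, and $j_\ell$ is within $\delta_n$ of the $\ell$th point. So the units $j_0,\dots,j_K$ are at least $3h-2\delta_n\ge h$ apart. Write $\Prob_i$ for probability over the step of unit $i$. For all units $j,k$ and all $\ell\ne\ell'$ in $\{0,\dots,K\}$,
\begin{equation}\label{eq:count}
\sum_i\Prob_i(j_\ell=j)\le C,\qquad
\sum_i\Prob_i(j_\ell=j,\ j_{\ell'}=k)\le\frac{C(\ell+\ell')^q}{nh^q}.
\end{equation}
For the first bound, fix the magnitudes of the coordinates of $v$. For each of the $2^q$ sign patterns, $j_\ell=j$ confines $x_i$ to a ball of radius $\delta_n$, which holds at most $C$ units. For the second, the event confines $x_i$ to within $(\ell+\ell')\delta_n$ of $(\ell'x_j-\ell x_k)/(\ell'-\ell)$. This allows at most $C(\ell+\ell')^q$ choices of $i$. It also confines $v$ to within $2\delta_n$ of $(x_k-x_j)/(\ell'-\ell)$, which has probability at most $C(\delta_n/h)^q$.

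\medskip\noindent\emph{Weights.} Fix $i$ and $v$. Write $\hat\lambda=\sum_\ell\pi_\ell\Delta Y_{j_\ell}$. Then $W(\Delta Y_i-\hat\lambda)=\sum_\ell\xi_\ell\Delta Y_{j_\ell}$, with $\xi_0=W$ and $\xi_\ell=-W\pi_\ell$ for $\ell\ge1$.

In each of the three sequences of positions, find the third control, and let $\bar\ell$ be the largest of these three positions. The positions hold controls independently, each with probability at least $\up$, so $\Prob(\bar\ell\ge\ell)\le Ce^{-c\ell}$. Even after one unit's status is changed, the procedure inspects no position beyond $\bar\ell$. Hence
\[
|\xi_\ell|\le C\bar\ell^{\,2}\one\{\ell\le\bar\ell\},\qquad
\osc_{j_{\ell'}}\xi_\ell\le C\bar\ell^{\,2}\one\{\max(\ell,\ell')\le\bar\ell\}.
\]
It follows that $\|\xi_\ell\|_4\le Ce^{-c\ell}$ and $\|\osc_{j_{\ell'}}\xi_\ell\|_2\le Ce^{-c(\ell+\ell')}$.

The estimator has weights $w_j=\sum_i\E_v\sum_{\ell\le K}\xi_\ell\one\{j_\ell=j\}$, where $\E_v$ averages over the step. Since $\pi_\ell$ is nonzero only for controls, $w_j=1$ when $D_j=1$ and $w_j=0$ when $D_j=Z_j=0$. Minkowski's inequality and \eqref{eq:count} give $\|w_j\|_4\le C$ and
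\[
o_{jk}\le C\sum_{\ell,\ell'\le K}e^{-c(\ell+\ell')}\sum_i\Prob_i(j_\ell=j,\ j_{\ell'}=k).
\]
By \eqref{eq:count} again, $\sum_jo_{jk}\le C$, and $o_{jk}\le C/(nh^q)$ for $j\ne k$. Moreover $o_{jk}=0$ when $0<|x_j-x_k|<h$. So Lemma \ref{lem:weights} applies, and its last term is at most $C\psi(h)/(nh^q)$.

\medskip\noindent\emph{Trend bias.} Fix $i$ and $v$ again. Let $p_\ell,r_\ell,\lambda_\ell$ be the values of $p,r,\lambda$ at unit $j_\ell$, and let them be $0,1,0$ for $\ell>K$. The variables $W$ and $(\pi_\ell)$ depend on disjoint sets of units. Hence the contribution of $(i,v)$ to $\sum_j\E[w_j]\lambda(x_j)$ is
\begin{equation}\label{eq:product}
\E[W]\cdot\E\Big[\lambda_0-\sum_\ell\pi_\ell\lambda_\ell\Big].
\end{equation}
Let $y$ be one of $p$, $1-r$ and $\lambda$, let $a\le2$ be its smoothness, and put $e_a=h^a+n^{-1/2}$. Set $y'=v'\nabla y(x_i)$ if $a>1$ and $y'=0$ otherwise. For all $\ell\ge1$,
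\begin{equation}\label{eq:taylor}
|y_\ell-y_0|\le C(\ell h)^{\min(a,1)},\qquad |y_\ell-y_0-\ell y'|\le C\ell^2e_a .
\end{equation}
For $\ell\le K$ this is Taylor's theorem. When $a>1$, rounding to the nearest unit adds at most $C\delta_n$, which is at most $Cn^{-1/2}$ because $q\le2$. For $\ell>K$, both bounds follow from boundedness and $\ell h>1/8$.

We have $\sum_\ell\pi_\ell=1$, $\sum_\ell\ell\pi_\ell=0$ and $\sum_\ell\ell^2|\pi_\ell|\le C\bar\ell^{\,3}$. So the second factor in \eqref{eq:product} is $O(e_\beta)$.

For the first factor, when $m=1,2$,
\[
\E N_m=\sum_{k\ge1}p_{m(2k-1)}\prod_{l<k}\big(1-r_{m(2l-1)}\big).
\]
The $k$th term is a product of $k$ factors in $[0,1-\up]$. Expand it to first order about the values of these factors at position $0$.
\begin{itemize}
\item The constant terms sum over $k$ to $p_0/r_0$.
\item In $2\E N_1-\E N_2$, the linear terms involve $2(y_\ell-y_0)-(y_{2\ell}-y_0)$ with $\ell<2k$. By \eqref{eq:taylor} they total at most $Ck^3(1-\up)^ke_\alpha$.
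\item The remainders are at most $Ck^4(1-\up)^kh^{2\min(\alpha,1)}$, and $h^{2\min(\alpha,1)}\le e_\alpha$.
\end{itemize}
Summing over $k$ gives $\E[2N_1-N_2]=p_0/r_0+O(e_\alpha)$. The counts are independent of $Z_i$, so $\E W=O(e_\alpha)$. Therefore \eqref{eq:product} is $O(e_\alpha e_\beta)=O(h^s+n^{-1/2})$, and Lemma \ref{lem:weights} completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:equiv}}

Priors built from local bumps are standard; see \citet{Robins}. The additional step here is to turn the posterior of the hidden shock into a spillover. I set all pre-period outcomes to zero.

\medskip\noindent\emph{Blocks.} Fix smooth functions $\phi,\chi:\mathbb R^q\to[0,1]$. Let $\phi$ equal one for $|x|\le1/2$ and zero for $|x|\ge1$. Let $\chi$ equal one for $|x|\le1/4$ and zero for $|x|\ge1/2$. Choose as centers a maximal set of units that are at least $2b$ apart. The block of a center $z$ consists of the units at distance less than $b$ from it. In that block, put $\phi_i=\phi((x_i-z)/b)$ and $\chi_i=\chi((x_i-z)/b)$. Call $i$ a core unit if $\chi_i>0$. Core units have $\phi_i=1$.

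The blocks are disjoint, and the largest has $M\le Cnb^q$ units. If $b=c_0n^{-1/q}$, then $M=1$. By maximality there are at least $cb^{-q}$ centers. Each has at least $cnb^q$ units within distance $b/4$, so
\begin{equation}\label{eq:core}
\sum_i\chi_i\ge cn .
\end{equation}
Put $\delta=c_1b^\alpha$ and $\eta=c_1b^\beta$, where $c_1\le1/4$ is a small constant. The condition on $b$ gives
\begin{equation}\label{eq:budget}
M\delta\eta\le Cc_1^2,\qquad (M-1)\delta\eta\le Cc_1^2\,\psi(2b).
\end{equation}

Units outside the blocks have $p=1/2$ and outcome zero. Blocks are generated independently and do not affect each other, so I describe one block. Under both priors, draw $u$ uniformly from $[-1,1]$ and let
\[
p_j=\tfrac12+\delta u\phi_j\in[\tfrac14,\tfrac34].
\]
For small $c_1$, these bumps define a function in $\Hol^\alpha$. The other restrictions will be checked through two criteria. First, Assumption \ref{a:trend} holds if $\E\mu_i^0=\eta\chi_i\,k$ for a number $k\in[-2,2]$ that is common to the block. Second, blocks have diameter less than $2b$. So by \eqref{eq:budget}, Assumption \ref{a:spill} holds if changing one treatment changes each mean in its block by at most $3\delta\eta$.

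\medskip\noindent\emph{An identity.} Let $\mathcal L_u(\vec d)$ be the likelihood of the block's treatments. Define
\[
S_u(\vec d)=\partial_u\log\mathcal L_u(\vec d)=\sum_j\frac{\delta\phi_j(d_j-p_j)}{p_j(1-p_j)},\qquad
\sigma(u)=\frac{1-u^2}2,\qquad T=u-\sigma(u)S_u .
\]
Then $T\mathcal L_u=-\partial_u(\sigma\mathcal L_u)$ and $\sigma(\pm1)=0$. Integrating by parts, as in the van Trees inequality \citep{GillLevit}, gives for every smooth $f$ and every $\vec d$
\begin{equation}\label{eq:ibp}
\E[Tf(u)\mid\vec d\,]=\E[\sigma(u)f'(u)\mid\vec d\,].
\end{equation}
Taking $f=1$ gives $\E[T\mid\vec d\,]=0$. Taking $f=u$ gives $\E[\sigma uS_u\mid\vec d\,]=\E[u^2-\sigma\mid\vec d\,]\le1$. Now take $f=T$, whose derivative is $1+uS_u-\sigma\,\partial_uS_u$. Since $|\partial_uS_u|\le16M\delta^2$,
\begin{equation}\label{eq:T2}
\E[T^2\mid\vec d\,]\le2+4M\delta^2 .
\end{equation}

\medskip\noindent\emph{Case 1: $\alpha\le\beta$, so that $\eta\le\delta$.} Put $e(u)=\sigma(u)\delta/(\frac12-\delta u)\in[0,\frac12]$, and define
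\[
X_{\mathsf C}(u)=u+e(u),\qquad X_{\mathsf S}(u,\vec d)=\sigma(u)S_u(\vec d)+e(u).
\]
Their difference is $T$, so they have the same posterior mean, which I call $\bar X(\vec d)$. For each $\vec d$, let $u'$ be an independent draw from the posterior of $u$ given $\vec d$. The parameter is $u$, and $u'$ is part of the error. Define the potential outcomes by
\begin{align*}
\mathsf C:\quad\Delta Y_i(\vec d)&=\eta\chi_i\,X_{\mathsf C}(u)+\eta\chi_i\{X_{\mathsf S}(u',\vec d)-\bar X(\vec d)\},\\
\mathsf S:\quad\Delta Y_i(\vec d)&=\eta\chi_i\,X_{\mathsf S}(u,\vec d)+\eta\chi_i\{X_{\mathsf C}(u')-\bar X(\vec d)\}.
\end{align*}
Given $\vec D$, the pair $(u,u')$ is exchangeable. Swapping its entries turns one line into the other, so the data have the same distribution under both priors.

In each line the first term is $\mu_i(\vec d)$ and the second has mean zero. By \eqref{eq:T2}, \eqref{eq:budget} and $\eta\le\delta$, the largest eigenvalue of the error covariance is at most
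\[
CM\eta^2(1+M\delta^2)\le C\{M\delta\eta+(M\delta\eta)^2\}\le1 .
\]
Since $|S_u|\le4M\delta$, we also have $|\mu_i|\le2\eta(1+M\delta)\le Cc_1$. So Assumption \ref{a:mom} holds.

Under $\mathsf C$, the means do not depend on $\vec d$ and satisfy the first criterion. Under $\mathsf S$, they are linear in $\vec d$. For a core unit, $\E[\sigma S_u\mid u,D_i=0]=-e(u)$, so $\lambda\equiv0$. The effect of $d_j$ on $\mu_i$ is
\[
\frac{\eta\chi_i\,\sigma(u)\,\delta\phi_j}{p_j(1-p_j)}\in[0,3\delta\eta],
\]
which gives the second criterion. For $j=i$ this effect is at least $4\delta\eta\chi_i\sigma(u)$. Since $p_i\ge1/4$ and $\E\sigma(u)=1/3$, we obtain $\E[D_i(\mu_i-\mu_i^0)]\ge\delta\eta\chi_i/3$.

\medskip\noindent\emph{Case 2: $\alpha>\beta$, so that $M\delta^2\le M\delta\eta\le1$.} This case uses no errors. For $y\in[-1,1]$, consider the density $\frac12(1+yz/2)$ on $z\in[-1,1]$. It is at least $1/4$, its mean is $y/6$, and its distribution function is $(1+z)/2-y(1-z^2)/8$. Let $Q(y,\cdot)$ be its quantile function. Implicit differentiation gives $0\le\partial_yQ\le1/2$.

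Let $U$ be uniform on $[0,1]$ and independent of $u$. The parameter is now $(u,U)$. With $\bar u(\vec d)=\E[u\mid\vec d\,]$, define
\[
\mathsf C:\quad\mu_i(\vec d)=\eta\chi_i\,Q(u,U),\qquad\qquad
\mathsf S:\quad\mu_i(\vec d)=\eta\chi_i\,Q(\bar u(\vec d),U).
\]
The density above is linear in $y$. So, given $\vec D=\vec d$, both $Q(u,U)$ and $Q(\bar u(\vec d),U)$ have density $\frac12(1+\bar u(\vec d)z/2)$. The data again have the same distribution under both priors.

The means are bounded by $\eta$, and those under $\mathsf C$ satisfy both criteria. Under $\mathsf S$, the core units have the same treatment probability and enter $\bar u$ symmetrically, which gives the first criterion. With $\bar p_j=\E[p_j\mid\vec d_{-j}]$, Bayes' rule gives
\[
\bar u(\vec d^{\,j\to1})-\bar u(\vec d^{\,j\to0})=\frac{\delta\phi_j\Var(u\mid\vec d_{-j})}{\bar p_j(1-\bar p_j)}
\in\Big[4\delta\phi_j\Var(u\mid\vec d_{-j}),\ \tfrac{16}3\delta\Big].
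\]
Together with $0\le\partial_yQ\le1/2$, this gives the second criterion and shows that all switching effects are non-negative. Averaging over $U$ and using $p_i\ge1/4$,
\[
\E[D_i(\mu_i-\mu_i^0)]\ge\frac{\delta\eta\chi_i}6\,\E\Var(u\mid\vec D_{-i})\ge\frac{\delta\eta\chi_i}6\,\E\Var(u\mid\vec D).
\]
By \eqref{eq:ibp}, $\E[T\{u-\bar u(\vec D)\}]=\E\sigma(u)=1/3$. By \eqref{eq:T2}, $\E T^2\le6$. Cauchy--Schwarz then gives $\E\Var(u\mid\vec D)\ge1/54$.

\medskip\noindent\emph{Conclusion.} In both cases, under $\mathsf S$, the switching effects are non-negative and $\E[D_i(\mu_i-\mu_i^0)]\ge c\delta\eta\chi_i$. Since $n_1\le n$, \eqref{eq:core} yields $\E\tau\ge cb^s$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\noindent\emph{Lower bound.} Take $p\equiv1/2$, $\mu_i(\vec d)=\theta d_i$ and independent standard normal errors, with $\theta\in\{0,n^{-1/2}\}$. The two distributions have Kullback--Leibler divergence $1/4$, so their total variation distance is at most $8^{-1/2}$. Since $\tau=\theta$ whenever $n_1>0$, every estimator has error at least $cn^{-1/2}$ under one of them.

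Next, let $b$ satisfy the conditions of Proposition \ref{prop:equiv}. Any $\hat\tau$ has the same distribution under the two priors, so
\[
\E_{\mathsf C}|\hat\tau-\tau|+\E_{\mathsf S}|\hat\tau-\tau|=\E_{\mathsf S}|\hat\tau|+\E_{\mathsf S}|\hat\tau-\tau|\ge\E_{\mathsf S}\tau\ge cb^s .
\]
Let $B$ be the infimum in $R_n(\psi)$. Taking $h=1$ shows that $B\le2$. It remains to find a permitted $b$ with $b^s\ge cB$.

If $B\le2n^{-s/q}$, take $b=c_0n^{-1/q}$. Otherwise $s>0$, and $h=(B/2)^{1/s}$ lies in $[n^{-1/q},1]$. The definition of $B$ then forces $\psi(h)/(nh^q)\ge B/2=h^s$. So $b=h/2$ satisfies $nb^{q+s}\le\psi(2b)$, and $b^s=2^{-s-1}B$. This proves (i).

\medskip\noindent\emph{Upper bounds.} If $s=0$, then $R_n(\psi)\ge1$ and $\hat\tau=0$ suffices. Let $s>0$.

For (ii) with $\alpha,\beta\le2$, take an $h$ that attains $B$ within a factor of two. Apply Proposition \ref{prop:ray} with $C_0h$ in place of $h$, and use $\psi(C_0h)\le\psi(h)$. If $\alpha$ or $\beta$ exceeds $2$, lower it to $2$, which changes only the H\"older constant. Then $h=n^{-1/(2q)}$ gives error $Cn^{-1/2}$.

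For (iii), $B\asymp n^{-s/(s+q)}$. Apply Proposition \ref{prop:cell} with $1/h=\lceil n^{1/(s+q)}\rceil$. \qed

\subsection{Proof of Proposition \ref{prop:adapt}}

The rate for $\Mod(0)$ and the upper bound for the union follow from Theorem \ref{thm:main}. Proposition \ref{prop:cell} with a single cell gives error $Cn^{-1/2}$ on $\Mod_{\rm flat}(\psi)$. The two Gaussian models used for the $n^{-1/2}$ lower bound belong to both classes. When $\alpha\le\beta$, the prior $\mathsf C$ is supported on $\Mod(0)$ and the prior $\mathsf S$ on $\Mod_{\rm flat}(\psi)$. So the proof of Theorem \ref{thm:main}(i) uses only models in the union. \qed

\subsection{Proof of Proposition \ref{prop:pt}}

Let $F(\vec d)=\min\{1,8n^{-1}\sum_jd_j\}$. If $p\ge1/4$, then with probability at least $1-e^{-cn}$, $F$ equals one at $\vec D$ and at every assignment that differs from $\vec D$ in one entry.

For (i), the upper bound is Theorem \ref{thm:main}(iii), and the two Gaussian models already satisfy $\mu_i(\vec0)=0$. Construct $\mathsf C$ and $\mathsf S$ with $\Gamma/2$ in place of $\Gamma$, and with $c_1$ so small that $|\mu_i|\le\Gamma/16$. Multiply every mean by $F$ and leave the errors unchanged. Now $\mu_i(\vec0)=0$. Each $\kappa_{ij}$ rises by at most $\Gamma/(2n)$, so Assumption \ref{a:spill} holds, and Assumption \ref{a:trend} is empty. The data and $\tau$ change only on an event of probability $e^{-cn}$. Estimators can be taken to lie in $[-2,2]$, so the lower bound falls by at most $Ce^{-cn}$.

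For (ii), take $p\equiv1/2$, no errors and $\theta=\min\{1,\Gamma/8\}$. Compare $\mu_i\equiv\theta$ with $\mu_i=\theta F$. Both are in the restricted model. With probability at least $1-e^{-cn}$, they give the same data and have total effects $0$ and $\theta$. \qed

\subsection{Proof of Proposition \ref{prop:stag}}

Propositions \ref{prop:cell} and \ref{prop:ray} were proved in this setting, and the upper bounds in Theorem \ref{thm:main} follow from them as before. For the lower bound, let $G_i$ take only the values $g$ and $\infty$, let outcomes respond to other units only through $\vec D$, and set all outcomes outside period $t$ to zero. This is the two-period model. \qed

\end{document}
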